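\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\di{\bigm|} \def\lg{\langle} \def\rg{\rangle}
\def\f{\noindent}
\def\demo{\f{\bf Proof}\hskip10pt}
\def\qed{\hfill $\Box$}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\pp{\mathbf{p}}

\begin{document}
\title{The Structure of Finite $p$-Groups with Many Abelian or Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite non-abelian $p$-group $G$ is an $\A_t$-group if $t$ is the least integer such that all its subgroups of index $p^t$ are abelian. These groups have been classified for $t\le 3$. In this paper all $t$ and all primes are treated. We prove that $|G'|\le p^{\lfloor 3t/2\rfloor}$ and that $G$ has class at most $t+1$. The first bound is attained for all $t$ when $p\ge5$, and the second for all $t$ and $p$. We then show that the $\A_t$-groups form finitely many families with at most two parameters. These are written down, without repetitions, from the $\A_t$-groups of order at most $p^{15t/2}$. Finally, we prove that a finite $p$-group whose non-abelian subgroups have bounded index in their normal closures is abelian or metahamiltonian modulo a normal subgroup of bounded order.
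\end{abstract}

\baselineskip=16pt

\section{Introduction}

A long line of work asks what a finite $p$-group looks like when many of its subgroups are abelian, or many are normal. R\'edei \cite{R} and Dedekind \cite{Ded} settled the two extreme cases. Both are contained in the class of {\it metahamiltonian} groups, the non-abelian groups whose non-abelian subgroups are all normal. The finite metahamiltonian $p$-groups were classified by Fang and An \cite{FA}; see also \cite{AZ,BFT}. Each of the two directions has a natural numerical parameter, and the existing classifications cover its first few values. Our aim is to obtain the structure for all values.

In the abelian direction, Berkovich and Janko \cite{BJ1} call a finite $p$-group $G$ an {\it $\A_t$-group} if it has a non-abelian subgroup of index $p^{t-1}$ and none of index $p^t$. The $\A_2$-groups are metahamiltonian and are listed in \cite{ZSAX}. The $\A_3$-groups were classified by Zhang, Zhao, Li and Shen \cite{ZZLS}, who found more than two hundred types. For $t=1,2,3,4$ it is known that $|G'|\le p,p^3,p^4,p^6$ respectively, see \cite[\S 72]{BJ2}. It is shown in \cite{ZZLS} that $\A_3$-groups have class at most $4$, and that $\exp(G')\le p^t$ when $G'$ is regular. For general $t$, the conjugacy classes of an $\A_t$-group have size at most $p^t$. Hence $|G'|\le p^{t(t+1)/2}$ by Vaughan-Lee \cite{VL}, and the class $c(G)$ is at most $\frac{p}{p-1}t+1$ by Leedham-Green, Neumann and Wiegold \cite{LNW}.

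We prove that every $\A_t$-group satisfies
$$|G'|\le p^{\lfloor 3t/2\rfloor},\qquad c(G)\le t+1,\qquad \exp(G')\le p^t.$$
For $p\ge5$, the first two bounds are attained simultaneously, for every $t$, by quotients of a subgroup of the norm one group of the $p$-adic quaternion algebra. The bound on the class would follow from the class-breadth conjecture, but that conjecture is false for $p=2$ \cite{FNP} and open for odd $p$ \cite{Sku}.

The bounds lead to a classification. For fixed $p$ and $t$, we show that every $\A_t$-group arises, in exactly one way, from a ``reduced'' $\A_t$-group of order at most $p^{15t/2}$ by raising the exponents in at most two defining relations. So the classification of $\A_t$-groups, isomorphism problem included, becomes a finite computation for each $p$ and $t$. This is analogous to the periodicity theorem for $2$-groups of fixed coclass \cite{EL}. We do not list the reduced groups. A list valid for all $t$ cannot be expected, because every finite non-abelian $p$-group is an $\A_t$-group for some $t$.

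In the normal direction, An and Zhang \cite{AZ} proved that a non-abelian $p$-group $G$ is metahamiltonian exactly when each non-abelian subgroup $H$ contains $G'$. Suppose only that $|G':G'\cap H|\le p^k$ for all such $H$. We prove that $G'$ has a cyclic subgroup of index at most $p^{2k+2}$, which is best possible for odd $p$. We also prove that $G$ is abelian or metahamiltonian modulo a normal subgroup of order at most $p^{9k+13}$. It follows that the groups of \cite{FA} and the abelian groups account, up to a bounded normal subgroup, for all $p$-groups whose non-abelian subgroups have bounded index in their normal closures.

There are four further sections. Section 2 collects preliminary facts, Section 3 proves the bounds, Section 4 gives the classification, and Section 5 deals with nearly normal subgroups.

\smallskip

The following picture shows the outcome of Section 4. Here $G/G'$ has type $(p^{m_1},p^{m_2},\dots)$ with $m_1\ge m_2\ge\cdots$, and the two gaps are $m_1-m_2$ and $m_2-m_3$.

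\begin{center}
\setlength{\unitlength}{.85mm}
\begin{picture}(146,46)
\put(73,42){\makebox(0,0){$G$ is an $\A_t$-group ($p$ and $t$ fixed)}}
\put(65,38){\vector(-4,-1){40}}
\put(73,38){\vector(0,-1){10}}
\put(81,38){\vector(4,-1){40}}
\put(22,24){\makebox(0,0){no gap exceeds $t$}}
\put(73,24){\makebox(0,0){one gap exceeds $t$}}
\put(124,24){\makebox(0,0){both gaps exceed $t$}}
\put(22,20){\vector(0,-1){6}}
\put(73,20){\vector(0,-1){6}}
\put(124,20){\vector(0,-1){6}}
\put(22,10){\makebox(0,0){finitely many}}
\put(73,10){\makebox(0,0){finitely many}}
\put(124,10){\makebox(0,0){finitely many}}
\put(22,4){\makebox(0,0){groups}}
\put(73,4){\makebox(0,0){one-parameter families}}
\put(124,4){\makebox(0,0){two-parameter families}}
\end{picture}
\end{center}

\section{Preliminaries}

Throughout, $G$ is a finite $p$-group. Its lower central series is $G=G_1\ge G_2=G'\ge G_3\ge\cdots$, and $Z_i(G)$ is the $i$th term of its upper central series. We write $[x,y]=x^{-1}x^y$, and
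$$\Omega_i(G)=\lg x\in G\di x^{p^i}=1\rg,\qquad \mho_i(G)=\lg x^{p^i}\di x\in G\rg .$$
A subgroup of index at most $p^i$ contains $\mho_i(G)$, as one sees from a subnormal chain. We put $\pp=p$ for odd $p$, and $\pp=4$ for $p=2$.

If $G$ is non-abelian, then $p^{\mu(G)}$ denotes the least order of a non-abelian subgroup. Thus a group of order $p^n$ is an $\A_t$-group with $t=n-\mu(G)+1$. Let
\begin{align*}
M_p(r,s)&=\lg a,b\di a^{p^r}=b^{p^s}=1,\ [a,b]=a^{p^{r-1}}\rg,\quad r\ge2,\\
M_p(r,s,1)&=\lg a,b\di a^{p^r}=b^{p^s}=[a,b]^p=[a,b,a]=[a,b,b]=1\rg,\quad r\ge s.
\end{align*}

\begin{thm}\label{redei}{\rm (See \cite{R})}
A minimal non-abelian $p$-group is isomorphic to $Q_8$, $M_p(r,s)$ or $M_p(r,s,1)$. In particular, it has two generators, its derived group has order $p$, and its elementary abelian subgroups have order at most $p^3$.
\end{thm}

\begin{thm}\label{blackburn}{\rm (See \cite{Bla})}
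A minimal non-metacyclic $p$-group has order $p^3$ and exponent $p$, or has order $3^4$ and class $3$, or is a non-abelian group of order $16$ or $32$ and exponent $4$ which needs three generators.
\end{thm}

Apart from $C_p^3$, each of these groups has a non-abelian subgroup of order at most $p^4$ and a non-central element of order at most $\pp$. This gives the following.

\begin{cor}\label{metacyclic}
Suppose that $G$ has no subgroup $C_p^3$. If all subgroups of order at most $p^4$ are abelian, or all elements of order at most $\pp$ are central, then $G$ is metacyclic.
\end{cor}

\begin{lem}\label{known}{\rm (See \cite[\S3]{ZZLS} and \cite[III.11.9]{Hup})}
Let $G$ be non-abelian.

$(1)$ If $G$ is a metacyclic $\A_t$-group, then $|G'|=p^t$.

$(2)$ If $G$ has maximal class, then $\mu(G)=3$.

$(3)$ If $p=2$ and $|G:G'|=4$, then $G$ is dihedral, semi-dihedral or generalized quaternion.
\end{lem}

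\begin{lem}\label{collect}{\rm (See \cite[III.9.4]{Hup} and \cite[Proposition 1.1.32]{LM})}
Let $K=\lg x,y\rg$.

$(1)$ $x^ny^n=(xy)^nc_2^{\binom n2}\cdots c_n^{\binom nn}$ for suitable $c_i\in K_i$.

$(2)$ $(xy)^p\equiv x^py^p[y,x,\dots,x]$, with $p-1$ entries $x$, modulo the normal subgroup of $K$ generated by $\mho_1(K')$ and the commutators in $x,y$ of weight at least $p$ which involve $y$ at least twice.
\end{lem}

\begin{thm}\label{alperin}{\rm (See \cite{Alp})}
Let $A$ be maximal among the abelian normal subgroups of $G$ of exponent at most $\pp$. Then $A$ contains every element of $C_G(A)$ of order at most $\pp$.
\end{thm}

The next lemma is a variant of an argument of Janko \cite[Lemma 57.1]{BJ2}.

\begin{lem}\label{pair}
If $x,y\in G$ do not commute, then there are $x_1,y_1\in\lg x,y\rg$ with $o(x_1)o(y_1)\le o(x)o(y)$ and $|\lg x_1,y_1\rg'|=p$. Hence elements of orders $p^a$ and $p^b$ commute whenever $a+b\le\mu(G)-2$.
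\end{lem}
\demo We use induction on the order of $K=\lg x,y\rg$, and assume that $o(x)\le o(y)$. The normal closure $A$ of $x$ in $K$ is a proper subgroup. If $A$ is non-abelian, apply induction to two non-commuting conjugates of $x$. Otherwise $A$ has exponent $o(x)$, and $C=C_A(y)$ is a proper subgroup of $A$ which is central in $K$. Choose $x_1\in A$ such that $x_1C$ is central of order $p$ in $K/C$. Then $1\ne[x_1,y]\in C$ and $[x_1,y]^p=[x_1^p,y]=1$, so we take $y_1=y$. The last assertion holds because $|\lg x_1,y_1\rg|\le p\,o(x_1)o(y_1)$.
\qed

\section{Finite $p$-groups whose subgroups of index $p^t$ are abelian}

The bounds are proved by passing from $G$ to $G/\Omega_1(G)$. If $\mu(G)\ge5$ and $|\Omega_1(G)|=p^d$, then, with one exception, this lowers $t$ by at least $d-1$. It lowers $\log_p|G'|$ by at most $d$. The constant $3/2$ is the largest value of $d/(d-1)$ for $d\ge3$.

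\begin{thm}\label{bounds}
Suppose that $G$ is an $\A_t$-group. Then

$(1)$ $|G'|\le p^{\lfloor 3t/2\rfloor}$;

$(2)$ $\exp(G_i)\le p^{t+2-i}$ for $2\le i\le t+2$; in particular, $c(G)\le t+1$;

$(3)$ $\exp(G/Z(G))\le p^t$ and $|G:Z(G)|\le p^{2t}$.
\end{thm}
\demo Part (3) is elementary. Every element lies in an abelian subgroup of index at most $p^t$, and this subgroup contains $\mho_t(G)$. So $\mho_t(G)\le Z(G)$. Choose $a\in Z_2(G)\setminus Z(G)$ with $a^p\in Z(G)$, and $x$ with $[a,x]\ne1$. Then $H=\lg a,x\rg Z(G)$ satisfies $|H:Z(G)|\le p^{t+1}$ and $|G:H|\le p^{t-1}$.

Let $|G|=p^n$ and $c=c(G)$, and put
$$\ell(G)=\max\{i-2+\log_p\exp(G_i)\di 2\le i\le c\}.$$
Part (2) says that $\ell(G)\le t$. Call $G'$ {\it uniserial} if $|G_i:G_{i+1}|=p$ for $2\le i\le c$. In that case the $G_i$ are the only normal subgroups of $G$ inside $G'$. We need two remarks.

(a) $p^{\ell(G)}\le|G'|$. If equality holds and $G'/G_3$ has exponent $p$, then $G'$ is uniserial. Indeed, some $G_i$ is then cyclic of index $p^{i-2}$ in $G'$, and all lower central factors of $G$ inside $G'$ have exponent $p$.

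(b) If $H<G$, then $HG'<G$, and so $|G:H|\ge p\,|G':G'\cap H|$.

We prove (1) and (2) by induction on $n$. By (a), we may assume that $|G'|>p^t$. Then $t\ge2$ by Theorem \ref{redei}, and $G$ is not metacyclic by Lemma \ref{known}. Since $|G'|\le p^{n-2}$, we have $\mu(G)\ge4$. In Cases 1, 2 and 4 below we show that $|G'|=p^{t+1}$. This gives (1), and for (2) it remains to exclude $\ell(G)=t+1$.

\medskip

Case 1: $\mu(G)=4$.

Here $t=n-3$, so $|G'|=p^{t+1}$ and $|G:G'|=p^2$. If $\ell(G)=t+1$, then $G$ has maximal class by (a), contrary to Lemma \ref{known}(2).

\medskip

From now on $\mu(G)\ge5$. By Lemma \ref{power} below, $E=\Omega_1(G)$ is elementary abelian, of order $p^d$ say. By Corollary \ref{metacyclic}, $d\ge3$. Let $\bar G=G/E$.

\medskip

Case 2: $\bar G$ is abelian.

Here $G'\le E$. A non-abelian subgroup of index $p^{t-1}$ is minimal non-abelian, so it meets $G'$ in at most $p^3$ elements. By (b), $|G'|=p^{t+1}$. Suppose that $\ell(G)=t+1$, so that $G'$ is uniserial. Choose $x$ not centralizing $G_{c-1}$. As $G$ induces an abelian group of automorphisms on $G'$, the subgroup $C_{G'}(x)$ is normal in $G$. Hence it equals $G_c$. So the non-abelian subgroup $\lg x\rg G_{c-1}$ meets $G'$ in $G_{c-1}$, which has order $p^2$. By (b), its index is at least $p^t$, a contradiction.

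\medskip

In the remaining cases $\bar G$ is non-abelian, of class $\bar c$ say. We claim that
\begin{equation}\label{ell}
\ell(G)\le\ell(\bar G)+d-1.
\end{equation}
A term $G_i\not\le E$ contributes at most $\ell(\bar G)+1$ to the maximum defining $\ell(G)$. A term $G_i\le E$ contributes at most $c-1$. We have $c\le\bar c+d$ and $\ell(\bar G)\ge\bar c-1$. If $c=\bar c+d$, then $\ell(\bar G)\ge\bar c$ by Lemma \ref{drop} below. This proves (\ref{ell}).

\medskip

Case 3: $\mu(G)\le\mu(\bar G)+1$.

Then $\bar G$ is an $\A_s$-group with $s\le t-d+1$. By induction,
$$\log_p|G'|\le\tfrac32s+d\le\tfrac32(s+d-1)\le\tfrac32t,$$
and $\ell(G)\le s+d-1\le t$ by (\ref{ell}).

\medskip

Case 4: $\mu(G)\ge\mu(\bar G)+2$.

By Lemma \ref{reduce} below, $p=2$ and $\mu(G)=5$. So $t=n-4$. By Lemma \ref{known}, $|G:G'|\ge8$. Hence $|G:G'|=8$ and $|G'|=2^{t+1}$, and $G'/G_3$ has exponent $2$.

Suppose that $\ell(G)=t+1$. Then $G'$ is uniserial. By (\ref{ell}), $\ell(\bar G)\ge n-d-2$, so $|\bar G:\bar G'|=4$. The involutions of $\bar G$ commute by Lemma \ref{power}(2), so $\bar G$ is generalized quaternion. Also $|E\cap G'|=2^{d-1}\ge4$, and hence $G_{c-1}\le E$. By Lemma \ref{power}(3), all elements of order $4$ in $G$ have the same square $z$. Some of them lie in $G'$, because $G'\not\le E$. Thus $\lg z\rg=G_c$. Since $\bar G$ is generated by elements of order $4$, there is an $x\in G$ of order $8$ which does not centralize $G_{c-1}$. As $x^4=z$, the non-abelian group $\lg x\rg G_{c-1}$ has order at most $16$, a contradiction.
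\qed

\begin{lem}\label{power}
Suppose that $\mu(G)\ge5$, and let $E=\Omega_1(G)$.

$(1)$ $E$ is elementary abelian and is centralized by all elements of order $p^2$.

$(2)$ Any two elements of order $p$ in $G/E$ commute.

$(3)$ If $x,y\in G$ have order at most $p^2$, then $x^p=y^p$ if and only if $xE=yE$.
\end{lem}
\demo (1) follows from Lemma \ref{pair}. In particular, $o(x)=p\,o(xE)$ for $x\notin E$.

(2) Otherwise Lemma \ref{pair}, applied in $G/E$, gives $x,y\in G$ of order $p^2$ such that $w=[x,y]$ has order $p^2$ and $[w,x]\in E$. By (1),
$$1=[x^p,y]=w^p[w,x]^{\binom p2}.$$
Hence $p=2$ and $[w,x]=w^2$. So $\lg w,x\rg$ is non-abelian of order at most $16$, a contradiction.

(3) If $xE=yE$, then $x^p=y^p$ by (1). Conversely, let $x^p=y^p$ and $K=\lg x,y\rg$. Then $|K:K'|\le p^3$, and $|K'|\le p$ by (1) and (2). Hence $K$ is abelian and $(x^{-1}y)^p=1$.
\qed

\begin{lem}\label{reduce}
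Suppose that $\mu(G)\ge5$ and that $\bar G=G/\Omega_1(G)$ is non-abelian. Then $\mu(G)\le\mu(\bar G)+1$, or else $p=2$ and $\mu(G)=5$.
\end{lem}
\demo Let $E=\Omega_1(G)$ and $m=\mu(\bar G)$, and assume that $\mu(G)\ge m+2$. By Lemma \ref{pair},
\begin{center}
$(*)$\quad elements of $G$ of orders $p^a$ and $p^b$ commute if $a+b\le m$.
\end{center}
Let $\bar H\le\bar G$ be non-abelian of order $p^m$. It is one of the groups in Theorem \ref{redei}. Let $x,y\in G$ map to its standard generators. Then $w=[x,y]$ has order $p^2$.

Case 1: $\bar H\cong M_p(r,s,1)$. Here $m=r+s+1$, $o(x)=p^{r+1}$ and $o(y)=p^{s+1}$. By Lemma \ref{power}(2), $r\ge2$. So $(*)$ gives $[w,y]=[x,y^p]=1$. Hence $w^p=1$, a contradiction.

Case 2: $\bar H\cong M_p(r,s)$. Here $m=r+s$, $o(x)=p^{r+1}$ and $o(y)=p^{s+1}$. Since $w\in x^{p^{r-1}}E$, we have $w^p=x^{p^r}$. By $(*)$, $y$ centralizes $E$. As $[w,y]\in E$,
$$[x,y^p]=x^{p^r}[w,y]^{\binom p2}.$$
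If the last factor is trivial, then $\lg x,y^p\rg$ is non-abelian of order at most $p^{m+1}$, which is impossible. So $p=2$ and $[w,y]\ne1$. Then $r=2$ by $(*)$, and $s\ge2$ by Lemma \ref{power}(2). By $(*)$, $x$ centralizes $E$, and hence also $w$. Thus $[x^2,y]=w^2=x^4$. So $\lg x^2,y\rg$ is non-abelian of order at most $2^{m+1}$, a contradiction.

Case 3: $\bar H\cong Q_8$. Suppose that $\mu(G)\ge6$. Then $x$ and $y$, which have order $8$, centralize $E$ by Lemma \ref{pair}. Since $x^2\in y^2E$ and $w\in x^2E$, we get $w^2=[x^2,y]=1$, a contradiction. Hence $\mu(G)=5$.
\qed

\begin{lem}\label{drop}
Suppose that $\mu(G)\ge5$. Let $E=\Omega_1(G)$ have order $p^d$, and let $\bar G=G/E$ have class $\bar c$. If $c(G)=\bar c+d$, then $\exp(\bar G_{\bar c})\ge p^2$.
\end{lem}
\demo Write $Z_i=Z_i(G)$. The hypothesis forces $G_{\bar c+1}=E$ and $E\not\le Z_{d-1}$. Hence $|E\cap Z_i|=p^i$ for $i\le d$, and $E\cap Z_{d-1}=[E,G]$. In particular, $Z_1$ is cyclic. By Lemma \ref{power}(3), $xE\mapsto x^p$ maps $\Omega_1(Z(\bar G))$ injectively into $E\cap Z_1$. So $Z(\bar G)$ is cyclic too.

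Suppose that $\exp(\bar G_{\bar c})=p$. Then $\bar G_{\bar c}=\Omega_1(Z(\bar G))$. It suffices to find an element $w$ of order $p^2$ with $[w,G]\le[E,G]$. For then $G_{\bar c}=\lg w\rg E$, and $E=[G_{\bar c},G]\le[E,G]$, which is absurd.

If $|Z_1|>p$, take $w\in Z_1$. Otherwise let $h\ge1$ be maximal with $|Z_h|=p^h$. The top factor of the upper central series is not cyclic, so $Z_h\ne G$. Hence there is a subgroup $W$ of order $p^{h+2}$ with $Z_h<W\le Z_{h+1}$. By Lemma \ref{uniserial} below, $\mho_1(W)\le Z_1$. So $|W:W\cap E|\le p$ by Lemma \ref{power}(3). On the other hand, $|Z_{h+1}\cap E|\le p^{h+1}$. Therefore $|W\cap E|=p^{h+1}$. It follows that $h\le d-1$ and $Z_h=Z_h\cap E\le[E,G]$. Any $w\in W\setminus E$ will do.
\qed

\medskip

The next proof compares $p$th powers and commutators in a graded Lie ring, in the spirit of the work of Shalev and Zelmanov on coclass \cite{SZ}.

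\begin{lem}\label{uniserial}
Suppose that $\mu(G)\ge5$, $h\ge1$ and $|Z_h(G)|=p^h$. If $Z_h(G)<W\le Z_{h+1}(G)$ and $|W|=p^{h+2}$, then $\mho_1(W)\le Z(G)$.
\end{lem}
\demo Put $W_0=W$, $W_i=Z_{h+1-i}(G)$ for $1\le i\le h$, and $W_i=1$ for $i>h$. A normal subgroup of order $p^i$ lies in $Z_i(G)$. So the $W_i$ are the only normal subgroups of $G$ inside $W_1$, and $[W_i,G]=W_{i+1}$ for all $i\ge0$.

Write $L_i=W_i/W_{i+1}$ additively. Let $V=L_0$, and let $u_i$ generate $L_i\cong C_p$ for $1\le i\le h$. For $g\in G$, the map $x\mapsto[x,g]$ induces $D_g:L_i\to L_{i+1}$. Write
$$D_gv=\psi_v(g)u_1\quad(v\in V),\qquad D_gu_i=\varphi_i(g)u_{i+1}\quad(1\le i<h).$$
Each $\varphi_i$ is a non-zero element of ${\rm Hom}(G,\mathbb F_p)$, and $v\mapsto\psi_v$ is an injective homomorphism from $V$ to ${\rm Hom}(G,\mathbb F_p)$. So $V$ is a vector space of dimension $2$, and $\mho_1(W)=W_b$ for some $b\ge1$. Assume, for a contradiction, that $b<h$.

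\medskip

Step 1: Commutators.

Let $a\le h+1$ be maximal such that $[W_i,W]\le W_{i+a}$ for all $i\ge0$. Then $a\ge1$. By the three subgroups lemma and induction on $j$, we have $[W_i,W_j]\le W_{i+j+a}$. So commutation induces bilinear maps $L_i\times L_j\to L_{i+j+a}$. Expanding $[x,y]^g=[x[x,g],y[y,g]]$ shows that each $D_g$ is a derivation for these maps. Write
$$[u_i,v]=\delta_i(v)u_{i+a}\qquad(1\le i\le h-a,\ v\in V).$$
We claim that all these linear forms $\delta_i$ are non-zero.

For $1\le i<h-a$, let $[u_i,u_1]=\varepsilon_iu_{i+a+1}$. Applying $D_g$ to $[u_i,v]$ gives
$$\delta_i(v)\varphi_{i+a}=\delta_{i+1}(v)\varphi_i+\varepsilon_i\psi_v.$$
If one of $\delta_i,\delta_{i+1}$ is zero, then $v\mapsto\varepsilon_i\psi_v$ has rank at most $1$. So $\varepsilon_i=0$, and the other form is zero as well. Thus, if one $\delta_i$ vanishes, then all do. In that case $D_g[v,v']=0$ for all $g\in G$ and $v,v'\in V$. Since $a<h$ and $\varphi_a\ne0$, this gives $[V,V]=0$ in $L_a$. This contradicts the maximality of $a$, and the claim follows.

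\medskip

Step 2: Powers.

Let $f=\min\{b,(p-1)a\}$, so that $1\le f<h$. Let $M_i=\mho_1(W_i)$. We claim that $M_i\le W_{i+f}$. This is clear for $i=0$. Put $N=[M_i,G]M_{i+2}W_{i+1+f}$. By Lemma \ref{collect}(2), $(xy)^p\equiv x^py^p$ modulo $N$ for $x\in W$ and $y\in W_{i+1}$. So $y\mapsto y^pN$ is a homomorphism on $W_{i+1}$. It kills the generators $y=[x,g]$ with $x\in W_i$, since $(xy)^p=(x^p)^g$. Hence
$$M_{i+1}\le[M_i,G]M_{i+2}W_{i+1+f}\qquad(i\ge0).$$
Substituting the same inclusion for $M_{i+2},M_{i+3},\dots$ gives $M_{i+1}\le[M_i,G]W_{i+1+f}$. The claim follows by induction.

Let $1\le i\le h-f$. By Lemma \ref{collect}(2), the $p$th power map induces a linear map $L_i\to L_{i+f}$, say $u_i\mapsto\pi_iu_{i+f}$. Define
$$\nu_i(v)=\delta_i(v)\delta_{i+a}(v)\cdots\delta_{i+(p-2)a}(v)$$
if $f=(p-1)a$, and $\nu_i(v)=0$ otherwise. Let $x\in W$ have image $v\in V$, possibly $0$, and let $y\in W_i$ have image $su_i$. The error terms in Lemma \ref{collect}(2) lie in $M_{i+1}W_{2i+(p-1)a}\le W_{i+f+1}$. Therefore
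\begin{equation}\label{pw}
x^{-p}(xy)^p\ \hbox{ lies in $W_{i+f}$ and has image }\ s\bigl(\pi_i+\nu_i(v)\bigr)u_{i+f}.
\end{equation}
Note that $x^{-p}(xy)^p=[x^p,g]$ when $y=[x,g]$.

\medskip

Step 3: $f=(p-1)a$, and all $\pi_i$ are non-zero.

Let $x\in W$ have image $v$, and let $x^p$ have image $\lambda(x)u_f$ in $L_f$. By (\ref{pw}) with $y=[x,g]$,
$$\lambda(x)\varphi_f=\bigl(\pi_1+\nu_1(v)\bigr)\psi_v.$$
Choose a line $V_0$ of $V$ containing all $v$ with $\psi_v\in\lg\varphi_f\rg$. Then
\begin{equation}\label{line}
\lambda(x)=0\quad\hbox{and}\quad\pi_1+\nu_1(v)=0\qquad\hbox{for }v\notin V_0.
\end{equation}
If $f<(p-1)a$, then $\nu_1=0$, so $\pi_1=0$ and $\lambda$ vanishes identically. This contradicts $\mho_1(W)=W_b=W_f$. So $f=(p-1)a$. By Step 1, $\nu_1$ vanishes on at most $p-1$ of the $p+1$ lines of $V$. Hence $\pi_1\ne0$ by (\ref{line}). Finally, (\ref{pw}) with $x\in W_i$ and $y=[x,g]$ gives $\pi_i\varphi_{i+f}=\pi_{i+1}\varphi_i$ for $1\le i<h-f$. So no $\pi_i$ is zero.

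\medskip

Step 4: A small non-abelian subgroup.

We have $a\le f<h$. Choose $v\notin V_0$ with $\delta_{h-a}(v)\ne0$. Let $k\le h+1$ be maximal such that $x^p\in W_k$ for some $x\in W$ with image $v$, and fix such an $x$. By (\ref{line}), $k>f$.

Suppose that $k\le h-a$, and let $i=k-f$. By (\ref{pw}) and the maximality of $k$, we have $\pi_i+\nu_i(v)=0$. Hence $\delta_i(v)\ne0$. Let $y\in W_i$ have image $u_i$. Computing $[y^p,x]=y^{-p}(y[y,x])^p$ in $L_{k+a}$ by (\ref{pw}), we find
$$\pi_i\delta_k(v)=\delta_i(v)\pi_{i+a}\ne0.$$
But $x$ commutes with $x^p\in W_k\setminus W_{k+1}$, so $\delta_k(v)=0$, a contradiction.

Thus $k>h-a$, and $x^{p^2}\in W_{k+f}=1$. Now let $y\in W_{h-a}$ have image $u_{h-a}$. Then $[y,x]$ generates $W_h=Z(G)$, and $y^p\in W_h$. So $\lg x,y\rg$ is non-abelian of order at most $p^4$. This contradicts $\mu(G)\ge5$.
\qed

\medskip

The proof of Theorem \ref{bounds} is now complete. The bound on the class can be restated as follows.

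\begin{cor}
A non-abelian $p$-group of coclass $r$ has a non-abelian subgroup of order at most $p^{r+2}$.
\end{cor}

\begin{lem}\label{examples}
$(1)$ The bounds in Theorem {\rm\ref{bounds}(2)} and {\rm(3)} are attained for all $p$ and $t$.

$(2)$ For $p\ge5$ and all $t$, some $\A_t$-group $G$ has $|G'|=p^{\lfloor3t/2\rfloor}$ and $c(G)=t+1$.

$(3)$ For every $p$ and infinitely many $t$, some $\A_t$-group $G$ has $|G'|\ge p^{3t/2-6}$.
\end{lem}
\demo (1) By Lemma \ref{known}(1), we may take
$$\lg a,b\di a^{p^{t+1}}=b^{p^t}=1,\ a^b=a^{1+p}\rg\quad\hbox{and}\quad\lg a,b\di a^{p^{2t}}=b^{p^t}=1,\ a^b=a^{1+p^t}\rg.$$

(2) For later use, let $p$ be odd and let $r$ be odd with $(p-1)r>2$. The quaternion division algebra over $\mathbb Q_p$ has residue field $\mathbb F_{p^2}$. It has a prime element $\Pi$ with $\Pi^2=p$, which acts on $\mathbb F_{p^2}$ as the Frobenius map $\sigma$. Let $U_i$ be the group of elements of reduced norm $1$ which are congruent to $1$ modulo $\Pi^i$.

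The leading coefficient $1+\alpha\Pi^i+\cdots\mapsto\alpha$ identifies $U_i/U_{i+1}$ with $\mathbb F_{p^2}$ for odd $i$, and with the line of elements of trace $0$ for even $i$ (see \cite{Rie}). The commutator of elements with coefficients $\alpha,\beta$ in degrees $i,j$ has coefficient $\alpha\sigma^i(\beta)-\beta\sigma^j(\alpha)$ in degree $i+j$. For $i\ge r$, taking $p$th powers raises the degree by $2$ and keeps the coefficient.

Let $H$ be an open subgroup of $U_r$. Let $i$ and $j$ be the least odd degrees in which the leading coefficients of $H$ span at least one and two dimensions, respectively. Let $l$ be the least even degree in which $H$ has a non-zero coefficient. Then $H$ is topologically generated by three elements of degrees $i,j,l$, with coefficients $\alpha,\beta,\gamma$, where $\alpha$ and $\beta$ are independent. Since $\alpha\sigma(\beta)-\beta\sigma(\alpha)\ne0$, we have $l\le i+j$. Since $\alpha\sigma(\gamma)-\gamma\alpha=-2\alpha\gamma$ is independent of $\alpha$, we have $j\le i+l$. Arrange $i,j,l$ as $v_1\le v_2\le v_3$. Then, for $s\ge r$,
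\begin{equation}\label{quat}
v_3\le v_1+v_2,\quad H'\le U_{v_1+v_2},\quad
\log_p|U_s:U_s\cap H|=\sum_{n=1}^3\max\Bigl\{0,\Bigl\lfloor\frac{v_n-s}2\Bigr\rfloor\Bigr\}.
\end{equation}

Now let $p\ge5$, $r=1$ and $G=U_1/U_{t+2}$. The commutator formula gives $G_i=U_i/U_{t+2}$. So $c(G)=t+1$ and $|G'|=p^{\lfloor3t/2\rfloor}$. If $H/U_{t+2}$ is non-abelian, then $v_1+v_2\le t+1$, and
$$\log_p|U_1:H|=\tfrac12(v_1+v_2+v_3)-2\le t-1.$$
So $G$ is an $\A_s$-group with $s\le t$. By Theorem \ref{bounds}(2), $s=t$.

(3) Let $G$ be the kernel of ${\rm SL}_2(\mathbb Z/p^{e+2})\to{\rm SL}_2(\mathbb Z/p^2)$, where $e\ge4$. It has order $p^{3e}$. An element of order $p^a$ is congruent to $1$ modulo $p^{e+2-a}$. So elements of orders $p^a$ and $p^b$ commute if $a+b\le e+2$. By Theorem \ref{redei}, $\mu(G)\ge e+3$, that is, $t\le2e-2$. Also $G'$ contains the congruence subgroup of level $p^5$, which has order $p^{3e-9}$.
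\qed

\section{Finite $\A_t$-groups whose order is large}

Let $G$ be an $\A_t$-group, and let $G/G'$ have type $(p^{m_1},\dots,p^{m_r})$ with $m_1\ge\dots\ge m_r\ge1$. Put $m_{r+1}=0$. The {\it gaps} of $G$ are $g_1=m_1-m_2$ and $g_2=m_2-m_3$. We call $G$ {\it reduced} if both gaps are at most $t+1$.

Choose $a_1,\dots,a_r\in G$ whose images form a basis of $G/G'$, with $o(a_iG')=p^{m_i}$. Then $G$ has a presentation on the $a_i$ and the elements of $G'$. It consists of the multiplication table of $G'$ and relations
\begin{equation}\label{pres}
w^{a_i}=\alpha_i(w)\ \ (w\in G'),\qquad[a_i,a_j]=c_{ij},\qquad a_i^{p^{m_i}}=u_i,
\end{equation}
where $\alpha_i\in{\rm Aut}(G')$ and $c_{ij},u_i\in G'$. Let $G(e_1,e_2)$ be the group obtained by replacing $m_1$ and $m_2$ in (\ref{pres}) with $m_1+e_1+e_2$ and $m_2+e_2$. We call the pair of integers $(e_1,e_2)$ {\it admissible} for $G$ if, for $k=1,2$, either $e_k=0$ or both $g_k$ and $g_k+e_k$ are at least $t+1$.

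This operation stays inside an isoclinism class. The enumeration of the groups in a single isoclinism class was studied by S.~R.~Blackburn \cite{SB}.

\begin{thm}\label{families}
Fix $p$ and $t$. Every reduced $\A_t$-group has order at most $p^{15t/2}$. Let $R$ run over the reduced $\A_t$-groups up to isomorphism, and let $(e_1,e_2)$ run over the pairs admissible for $R$. Then the groups $R(e_1,e_2)$ are pairwise non-isomorphic $\A_t$-groups, of order $|R|p^{e_1+2e_2}$, and every $\A_t$-group is isomorphic to one of them.
\end{thm}
\demo Let $G$ be an $\A_t$-group. A non-abelian subgroup with two generators has index at least $p^{m_3+\dots+m_r}$. Hence $m_3+\dots+m_r\le t-1$. If $G$ is reduced, then $m_1+m_2\le2m_3+3(t+1)$, and so $|G:G'|\le p^{6t}$. By Theorem \ref{bounds}(1), $|G|\le p^{15t/2}$.

By Lemma \ref{stretch} below, for an admissible pair, $G(e_1,e_2)$ is an $\A_t$-group with gaps $g_k+e_k$. Its isomorphism type depends only on the pair and on the isomorphism type of $G$. The pair $(-e_1,-e_2)$ is admissible for it and returns $G$. If $G\cong R(e_1,e_2)$ with $R$ reduced, then necessarily
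$$e_k=\max\{0,g_k-t-1\}\quad\hbox{and}\quad R\cong G(-e_1,-e_2).$$
Conversely, these formulas always give a reduced group $R$ with $G\cong R(e_1,e_2)$.
\qed

\begin{lem}\label{stretch}
Let $(e_1,e_2)$ be admissible for the $\A_t$-group $G$. Then $G^*=G(e_1,e_2)$ is an $\A_t$-group of order $|G|p^{e_1+2e_2}$ with derived group $G'$. Up to isomorphism, it does not depend on the choice of $a_1,\dots,a_r$.
\end{lem}
\demo Let $q=p^{t+1}$. For $2\le i\le t+1$, the number $\binom qi$ is divisible by $p^{t+2-i}$. By Theorem \ref{bounds} and Lemma \ref{collect}(1),
\begin{center}
$(**)$\quad in any $\A_t$-group, $x\mapsto x^q$ is a homomorphism into the center.
\end{center}
In particular, this map kills the derived group.

It suffices to change one gap at a time. So let $k\in\{1,2\}$, and suppose that $m_i$ is replaced by $m_i+e$ for $i\le k$, where $g_k\ge t+1$ and $g_k+e\ge t+1$.

\medskip

Step 1: $G^*$ is an $\A_t$-group of the stated order.

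Let $N=\lg a_{k+1},\dots,a_r\rg G'$. Let $F$ be the subgroup of $G\times\mathbb Z^k$ generated by $N$ and the elements $f_i=(a_i,\epsilon_i)$ for $i\le k$, where the $\epsilon_i$ are the standard basis vectors. Then $F/N\cong\mathbb Z^k$ and $F'=G'$. For $i\le k$, both $f_i^q$ and $u_i=a_i^{p^{m_i}}$ are central in $F$. So
$$\Lambda=\lg f_i^{p^{m_i}}u_i^{-1}\di i\le k\rg\quad\hbox{and}\quad\Lambda^*=\lg f_i^{p^{m_i+e}}u_i^{-1}\di i\le k\rg$$
are central subgroups which meet $N$ trivially, and $F/\Lambda\cong G$. The group $F/\Lambda^*$ has order $|G|p^{ke}$ and satisfies the relations of $G^*$. These relations define a group of at most this order. Hence $G^*\cong F/\Lambda^*$.

A subgroup of $F$ of index at most $p^t$ which contains $\Lambda$ or $\Lambda^*$ contains each $f_i^{p^t}$. So it contains $u_1,\dots,u_k$, and therefore both $\Lambda$ and $\Lambda^*$. Since $F'\le N$, its image in $G$ or in $G^*$ is abelian if and only if it is abelian itself. Hence $G^*$ is an $\A_t$-group.

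\medskip

Step 2: Independence of the basis.

Let $a_i^*$ be the generators of $G^*$, and regard $N$ as a subgroup of both $G$ and $G^*$. Let $b_1,\dots,b_r$ be another choice in $G$, say
$$b_i=a_1^{n_{i1}}\cdots a_r^{n_{ir}}w_i,\qquad w_i\in G'.$$
Since $b_i^{p^{m_i}}\in G'$, each $n_{il}p^{m_i-m_l}$ is an integer. Put $n^*_{il}=p^en_{il}$ if $l\le k<i$, and $n^*_{il}=n_{il}$ otherwise. For $l\le k<i$, both $n_{il}$ and $n_{il}^*$ are multiples of $q$. Define
$$b_i^*=(a_1^*)^{n^*_{i1}}\cdots(a_r^*)^{n^*_{ir}}w_i\in G^*.$$
The matrices $(n_{il})$ and $(n^*_{il})$ agree modulo $p$, so the $b_i^*$ generate $G^*$. The natural lifts of $b_i$ and $b_i^*$ to $F$ differ by a central element. So the $b_i^*$ have the same commutators and the same action on $G'$ as the $b_i$.

It remains to compare powers. Let $z_i=\prod_{l\le k}u_l^{n_{il}p^{m_i-m_l}}$. If $i>k$, put $y_i=a_{k+1}^{n_{i,k+1}}\cdots a_r^{n_{ir}}w_i\in N$. The first $k$ factors of $b_i$ and of $b_i^*$ are central, and hence
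$$b_i^{p^{m_i}}=z_iy_i^{p^{m_i}}=(b_i^*)^{p^{m_i}}.$$
If $i\le k$, we use $(**)$ in $G$ and in $G^*$. The factors with $l>k$ contribute powers of $u_l^q=1$, and hence
$$b_i^{p^{m_i}}=z_i=(b_i^*)^{p^{m_i+e}}.$$
Thus $G^*$ is a homomorphic image of the group constructed from $b_1,\dots,b_r$. The two groups have the same order, so they are isomorphic.
\qed

\medskip

Counting the solutions of $e_1+2e_2=n-\log_p|R|$ gives the following.

\begin{cor}
Fix $p$ and $t$, and let $f(n)$ be the number of $\A_t$-groups of order $p^n$ up to isomorphism. For $n>15t/2$, the difference $f(n+2)-f(n)$ is constant. It equals the number of reduced $\A_t$-groups with $g_1=g_2=t+1$.
\end{cor}

\section{Finite $p$-groups whose non-abelian subgroups are nearly normal}

Call $G$ an {\it $\HH_k$-group} if $|G':G'\cap H|\le p^k$ for every non-abelian subgroup $H$. This property passes to quotients. By \cite{AZ}, the non-abelian $\HH_0$-groups are the metahamiltonian $p$-groups. Every $\A_{k+2}$-group is an $\HH_k$-group, by remark (b) in the proof of Theorem \ref{bounds}.

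\begin{thm}\label{near}
Suppose that $G$ is an $\HH_k$-group. Then

$(1)$ $c(G)\le3+\frac p{p-1}k$;

$(2)$ $G'$ has a cyclic subgroup of index at most $p^{2k+2}$, and this is best possible for all $k$ and all odd $p$;

$(3)$ $G$ has a normal subgroup $N$ of order at most $p^{9k+13}$ such that $G/N$ is abelian or metahamiltonian.
\end{thm}
\demo (1) We use the averaging idea of \cite{LNW}. Let $c=c(G)\ge4$. For $2\le i\le c-1$, choose a maximal subgroup $M_i\ge C_G(G_i/G_{i+2})$. Each $M_i$ contains at most a fraction $1/p$ of $G\setminus M_{c-1}$. So some $x\notin M_{c-1}$ lies outside at least $(1-1/p)(c-3)$ of $M_2,\dots,M_{c-2}$. The subgroup $H=\lg x\rg G_{c-1}$ is non-abelian. If $i\le c-2$ and $x\notin M_i$, then
$$(H\cap G_i)G_{i+1}=(\lg x\rg\cap G_i)G_{i+1}\ne G_i.$$
Hence $k\ge(1-1/p)(c-3)$.

(2) The bound is Lemma \ref{cyclic} below. For sharpness, let $e=k+1$ and $r=2e+1$, and take $G=U_r/U_{2r+2e}$ in the notation of Lemma \ref{examples}. Then $G'=U_{2r}/U_{2r+2e}$ has order $p^{3e}$ and exponent $p^e$. For a non-abelian subgroup, (\ref{quat}) gives $v_3\le v_1+v_2\le2r+2e-1$, and hence $v_2<2r$. By (\ref{quat}) with $s=2r$, $G$ is an $\HH_k$-group.

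(3) Let $s=2k+2$, and choose $y\in G'$ with $|G':\lg y\rg|\le p^s$. The normal subgroup $\mho_s(G')$ lies in $\lg y\rg$. Being cyclic, it is centralized by $G'$. So $\lg y^{p^s}\rg$ is a central subgroup of $G'$ of index at most $p^{2s}$. By transfer, $x\mapsto x^{p^{2s}}$ is a homomorphism from $G'$ into this cyclic group. Its kernel is normal in $G$. The kernel has order at most $p^{3s}$, because the image contains $y^{p^{2s}}$. After factoring it out, we have $G'=\lg u\rg$.

Let $|G_3|=p^e$. If $e\ge1$, choose $b$ such that $[u,b]$ has order $p^e$. Then $\lg b\rg\cap G'\le C_{G'}(b)=\lg u^{p^e}\rg$. So the non-abelian group $\lg u^{p^{e-1}},b\rg$ meets $G'$ in $\lg u^{p^{e-1}}\rg$, and $e\le k+1$. We factor out $G_3$ and apply Lemma \ref{classtwo} below. Altogether we have factored out a subgroup of order at most
$$p^{6k+6}\cdot p^{k+1}\cdot p^{2k+6}=p^{9k+13}.$$
This proves the theorem.
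\qed

\medskip

We have not optimized the constants in (3). Linear growth of the exponent is necessary: an $\A_{k+2}$-group of class $k+3$ requires $|N|\ge p^k$, since $G/N$ has class at most $3$.

The next lemma is well known; for odd $p$ it goes back to Buckley \cite{Buc}.

\begin{lem}\label{pcentral}
Suppose that all elements of $G$ of order at most $\pp$ are central. If $x^p\in Z(G)$, then $[x,g]^p=1$ for all $g\in G$. Hence $G/\Omega_1(G)$ satisfies the same hypothesis.
\end{lem}
\demo We use induction on $|\lg x,g\rg|$. Let $y=[x,g]\ne1$. Since $\lg x,y\rg<\lg x,g\rg$, we have $[x,y]^p=1$, and so $[x,y]$ is central. Now $x^p=(xy)^p=x^py^p[y,x]^{\binom p2}$. For odd $p$, this gives $y^p=1$. For $p=2$ it gives $y^4=1$, so $y$ is central and $y^2=1$.
\qed

\begin{lem}\label{cyclic}
If $G$ is an $\HH_k$-group and $\exp(G')=p^\alpha$, then $|G'|\le p^{\alpha+2k+2}$.
\end{lem}
\demo We may assume that $G$ is non-abelian. Let $a\in Z_2(G)\setminus Z(G)$ with $a^p\in Z(G)$, and let $H=\lg a,y\rg$ be non-abelian. Then $|H'|=p$ and $H/\lg a\rg H'$ is cyclic. So $|H\cap G'|\le p^{\alpha+1}|\lg a\rg\cap G'|$, and
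\begin{equation}\label{est}
|G'|\le p^{\alpha+k+1}|\lg a\rg\cap G'|.
\end{equation}
Let $p^j$ be the least order of a non-central element of $G$.

\medskip

Case 1: $p^j\le\pp$.

The subgroup $A$ in Theorem \ref{alperin} is not central, so we may choose $a\in A$. Then (\ref{est}) gives $|G'|\le p^{\alpha+k+1}\pp$. This suffices unless $p=2$ and $k=0$. In that case $G$ is metahamiltonian, and by the Main Theorem of \cite{FA}, $G'$ is cyclic, of type $(2^\alpha,2)$, or isomorphic to $C_2^3$.

\medskip

Case 2: $p^j>\pp$.

Let $C=\Omega_{j-1}(G)\le Z(G)$. By repeated use of Lemma \ref{pcentral}, all elements of $G/C$ of order at most $\pp$ are central. Let $X/C=\Omega_1(G/C)$. Then $X$ consists of the elements of order at most $p^j$. By Lemma \ref{pcentral}, $[X,G]\le\Omega_1(G)\le Z(G)$. So $X\le Z_2(G)$, and $x\mapsto x^{p^{j-1}}$ is a homomorphism on $X$ with kernel $C$.

If $|X:C|\le p^2$, then $G/C$ is metacyclic by Corollary \ref{metacyclic}. So $G=A\lg b\rg$, where $A$ is abelian and normal and $A/C$ is cyclic. Then $G'\cong A/C_A(b)$ is cyclic, and we are done.

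Otherwise choose $a_1,a_2,a_3\in X\setminus Z(G)$ which are independent modulo $C$. Let $p^i$ be the least of the three numbers $|\lg a_l\rg\cap G'|$. The elements $a_l^{p^{j-i}}$ generate a subgroup $B\le G'$ of exponent $p^i$. Since the $a_l^{p^{j-1}}$ are independent, $|\Omega_n(B):\Omega_{n-1}(B)|\ge p^3$ for $1\le n\le i$. So $|B|\ge p^{3i}$. A cyclic subgroup of order $p^\alpha$ meets $B$ in at most $p^i$ elements. Together with (\ref{est}), this gives
$$p^{\alpha+2i}\le|G'|\le p^{\alpha+k+1+i}.$$
Hence $i\le k+1$ and $|G'|\le p^{\alpha+2k+2}$.
\qed

\begin{lem}\label{classtwo}
Suppose that $G$ is an $\HH_k$-group and that $G'=\lg u\rg$ is central. Then $G/N$ is abelian or metahamiltonian for some normal subgroup $N$ of order at most $p^{2k+6}$.
\end{lem}
\demo Let $j=k+2$ and $w=u^{p^j}$. We may assume that $|G'|>p^{j+2}$, since otherwise $N=G'$ will do.

We use a form of Baer's construction \cite{Baer} which also works for $p=2$. For $H\le G$, the set $S(H)=\{x^2c\di x\in H,\ c\in H'\}$ is a subgroup of $H$. Let $A=S(G)$. For $X=x^2c$ and $Y=y^2c'$ in $A$, put
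$$\{X,Y\}=[x,y]^2=[X,y]=[x,Y].$$
This pairing is well defined, bimultiplicative and alternating. It is trivial if $X\in G'$, and its square is $[X,Y]$. Hence $X+Y=XY\{Y,X\}$ makes $A$ an abelian group in which $nX=X^n$. Each $S(H)$ is an additive subgroup, and $\beta(X,Y)=[X,Y]$ is an alternating biadditive form. If $|H'|>p^{j+2}$, then $\beta$ takes a value $[x,y]^4$ of order greater than $p^j$ on $S(H)$.

Let $B$ be an additive subgroup on which $\beta$ is non-trivial. There are $X,Y\in B$ such that $[X,Y]$ has order $p$. By hypothesis, $u^{p^k}=X^rY^s[X,Y]^l$ for some integers $r,s,l$. Raising this to the power $p^2$, we get $w=rp^2X+sp^2Y\in B$.

By Lemma \ref{linear} below, there is an $h\in A$ with $h^{p^j}=w$ which lies in every subgroup $H$ with $|H'|>p^{j+2}$. The element $z=hu^{-1}$ satisfies $z^{p^j}=1$, so $[z,G]\le\Omega_j(G')$. Hence $N=\lg z\rg\Omega_{j+2}(G')$ is normal and has order at most $p^{2j+2}$. If $H/N$ is non-abelian, then $|H'|>p^{j+2}$. So $H$ contains $h$ and $z$. Therefore $H\ge G'$, and $H$ is normal.
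\qed

\begin{lem}\label{linear}
Let $A$ be a finite abelian $p$-group with an alternating biadditive form $\beta$ whose values generate a cyclic group of order $p^\alpha$. Suppose that $w\ne0$ lies in every subgroup on which $\beta$ is non-zero. Then, for $0\le j<\alpha$, there is an $h\in A$ with $p^jh=w$ which lies in every subgroup on which $p^j\beta$ is non-zero.
\end{lem}
\demo We use characters $\chi:A\to\mathbb Q/\mathbb Z$. By hypothesis, $\beta$ vanishes on $\ker\chi$ whenever $\chi(w)\ne0$. Write $w=p^nv$ with $n$ maximal. There is a character $\theta$ of order $p^{n+1}$ with $\theta(w)\ne0$.

Let $Z$ be the radical of $\beta$, and write $A=\ker\theta+\lg a\rg$. All values of $\beta$ lie in $\beta(\ker\theta,a)$. So $\beta(b,a)$ has order $p^\alpha$ for some $b\in\ker\theta$. The elements of $\ker\theta$ orthogonal to $a$ lie in $Z$. Hence $A/Z\cong C_{p^\alpha}^2$, with basis the images of $a$ and $b$.

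For any character $\chi$, the group $A/(\ker\chi+Z)$ is cyclic of order
$$p^{g(\chi)}=o(\chi)/o(\chi|_Z).$$
So the values of $\beta$ on $\ker\chi$ generate a group of order $p^{\alpha-g(\chi)}$. In particular, $g(\chi)=\alpha$ if $\chi(w)\ne0$. Thus $o(\theta|_Z)=p^{n+1-\alpha}$, and $n\ge\alpha-1\ge j$.

Put $h=p^{n-j}v$. Suppose that a subgroup $B$ does not contain $h$. Then some character $\chi$ vanishes on $B$ but not on $h$, and so $o(\chi)\ge p^{n+1-j}$. It suffices to show that $g(\chi)\ge\alpha-j$. This is clear if $\chi(w)\ne0$, and also if $o(\chi|_Z)\le o(\theta|_Z)$. In the remaining case, $(\chi+\theta)(w)\ne0$ and $o((\chi+\theta)|_Z)=o(\chi|_Z)$. Hence
$$o(\chi+\theta)=p^\alpha o(\chi|_Z)>o(\theta).$$
So $o(\chi)=o(\chi+\theta)$, and $g(\chi)=\alpha$.
\qed

\begin{cor}\label{closure}
Suppose that every non-abelian subgroup of $G$ has index at most $M$ in its normal closure. Then $G/N$ is abelian or metahamiltonian for some normal subgroup $N$ whose order is bounded in terms of $M$ alone.
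\end{cor}
\demo Macdonald \cite{Mac} proved that there is a function $f$ such that, if all subgroups of a group have index at most $M$ in their normal closures, then its derived group has order at most $f(M)$. This applies to $G/H^G$ for every non-abelian $H\le G$. So $|G':G'\cap H|=|G'H:H|\le Mf(M)$. Hence $G$ is an $\HH_k$-group with $p^k\le Mf(M)$. If $k=0$, take $N=1$. Otherwise Theorem \ref{near}(3) gives $|N|\le p^{22k}\le(Mf(M))^{22}$.
\qed

\medskip

The results of the paper are collected in the following statement.

\medskip

{\bf Main Theorem.} Let $p$ be any prime.

(1) An $\A_t$-group $G$ satisfies $|G'|\le p^{\lfloor3t/2\rfloor}$ and $c(G)\le t+1$. For every $t$, the first bound is attained when $p\ge5$, and the second is attained for all $p$.

(2) For every $t$, the $\A_t$-groups are exactly the pairwise non-isomorphic groups $R(e_1,e_2)$ of Theorem \ref{families}. Here $R$ runs over the reduced $\A_t$-groups, all of which have order at most $p^{15t/2}$.

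(3) If $G$ is a finite $p$-group and $|G':G'\cap H|\le p^k$ for all non-abelian subgroups $H$, then $G$ is abelian or metahamiltonian modulo a normal subgroup of order at most $p^{9k+13}$.

\end{document}
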